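\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\fa{\mathfrak a}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\cA{\mathcal A}
\def\cS{\mathcal S}
\def\cD{\mathcal D}
\def\sW{\mathsf W}
\def\lam{\lambda}
\def\ep{\varepsilon}
\def\wt{\widetilde}

\begin{document}

\title[Wilson polynomials and canonical functions]
{Cherednik--Opdam transform, Wilson polynomials and canonical functions on root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang proved that the spherical transform of type BC takes Jacobi polynomials, multiplied by a canonical weight function, to a four-parameter subfamily of the multivariable Wilson polynomials. He expected a similar theory on every root system. We extend his theorem to all five parameters and to the nonsymmetric polynomials, in every rank and in the whole range where the weight function is square integrable. We then determine the irreducible root systems with positive multiplicities on which a degree preserving correspondence of this kind exists, allowing any analytic weight function and change of variables. It exists if and only if the root system is classical or all multiplicities are equal to one.
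\end{abstract}

\maketitle

\section*{Introduction}

The Fourier transform of a polynomial times a Gaussian is a polynomial of the same degree times a Gaussian, and orthogonal polynomials on one side correspond to orthogonal polynomials on the other. We study how much of this survives for the transforms that Heckman, Opdam and Cherednik attached to a root system.

In type BC the Gaussian is replaced by $f_{-2\nu}(t)=\prod_j\cosh^{-2\nu}t_j$, and the polynomials are taken in $x_j=\tanh t_j$. Zhang \cite[Theorem 5.3]{Z} showed, for $\nu>\rho_1$, that the spherical transform of $f_{-2\nu}$ times a symmetric Jacobi polynomial is $\wt{f_{-2\nu}}$ times a multivariable Wilson polynomial \cite{vD}. Two of the five Wilson parameters coincide in his theorem. More is known in rank one. There Koornwinder \cite{K} obtained all the parameters by pairing two different weight functions, and functions that are not even were treated in \cite{PZ} and \cite{AAS}. Groenevelt \cite{G} constructed nonsymmetric Wilson polynomials of arbitrary rank from a degenerate Hecke algebra.

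Our first result, Theorem \ref{main}, is the formula
\[
\wt{f_{-2\nu}J_\eta}(\lam)=d_\eta^{-1}\,\wt{f_{-2\nu}}(\lam)\,\sW_\eta(\lam/2),
\qquad \eta\in\Z^r,\quad \operatorname{Re}\nu>\rho_1/2,
\]
together with its symmetric counterpart. Here $J_\eta$ is Opdam's nonsymmetric Jacobi polynomial, carried from the torus to the cube by an explicit isometry, $\sW_\eta$ is the nonsymmetric Wilson polynomial with five independent parameters, and $d_\eta$ is an explicit product. The condition on $\nu$ is exactly the condition $f_{-2\nu}\in L^2$. The proof uses Koornwinder's two weights and Zhang's conjugated Cherednik operators. The additional ingredient is triangularity for the affine Bruhat order.

The introduction of \cite{Z} expresses the belief that the theory extends to general root systems. No precise statement is made there, so we take as a definition the property on which the main theorem of \cite{Z} rests. We ask for a weight $f$ and coordinates $u$ such that the transform maps $f\,\C[u]$ onto $\wt f\,\C[\lam]^W$, with degrees adding under multiplication. Nothing is assumed about the form of $f$ or $u$. Our second result, Theorem \ref{class}, says that such data exist on all classical root systems, and that they exist on $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ only when $k\equiv1$, the case of complex groups. In this sense the expected extension fails.

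The obstruction was suggested by the fact that $\tanh$ is a Cayley transform, and by the classification of Cayley groups \cite{LPR}. We do not use that classification. On the positive side, a theory for $GL_n$ with a different weight function was given by Sahi and Zhang \cite{SZ}.

Section 1 collects the harmonic analysis that we need. Triangularity is proved in Section 2 and applied to Jacobi polynomials in Section 3. The classification is stated in Section 4, and its negative half is proved in Section 5.

\section{Cherednik--Opdam transform and Plancherel formula}

Let $R\subset\fa^*$ be a root system of rank $r$, with Weyl group $W$ and multiplicities $k_\alpha>0$. Put $\rho=\frac12\sum_{\alpha>0}k_\alpha\alpha$ and
\begin{gather*}
d\mu=\delta(t)\,dt,\qquad \delta(t)=\prod_{\alpha>0}|2\sinh\tfrac12\alpha(t)|^{2k_\alpha},\\
D_\xi=\partial_\xi+\sum_{\alpha>0}\frac{k_\alpha\alpha(\xi)}{1-e^{-\alpha}}(1-s_\alpha)-\rho(\xi).
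\end{gather*}
Let $\cS$ be the algebra of polynomials on $\fa^*$. The Cherednik operators $D_\xi$ commute, so $p(D)$ is defined for $p\in\cS$. They are formally symmetric for the form $\int g(t)h(-t)\,d\mu$. For homogeneous $p\in\cS^W$, the operator $p(D)$ preserves invariant functions and acts on them as a differential operator with principal symbol $p$.

Let $G_\lam$ be the solution of $D_\xi G_\lam=\lam(\xi)G_\lam$, $G_\lam(0)=1$, and set
\[
\wt g(\lam)=\int_\fa g(t)G_\lam(-t)\,d\mu(t),\qquad\lam\in i\fa^*.
\]
On invariant functions this is the spherical transform.

We use the following results of Opdam \cite{O1} and Schapira \cite{S}. Write $t^+$ for the dominant point of $Wt$. Then $|G_\lam(t)|\le \mathrm{const}\,(1+|t|)^{|R_+|}e^{-\rho(t^+)}$ for $\lam\in i\fa^*$. Let $\mathcal C(\fa)$ consist of the smooth functions all of whose derivatives are $O((1+|t|)^{-N}e^{-\rho(t^+)})$ for every $N$. For $g,h\in\mathcal C(\fa)$ the transforms decrease rapidly, $\wt{p(D)g}=p\,\wt g$, and the inversion formula gives
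\begin{equation}\label{pars}
\int_\fa g(t)h(-t)\,d\mu=\kappa\int_{i\fa^*}\wt g(\lam)\,\wt h(\lam)\,\omega(\lam)\,|c(\lam)|^{-2}d\lam .
\end{equation}
Here $\kappa>0$, $c$ is the Harish-Chandra function, and
\[
\omega(\lam)=\prod_{\alpha>0,\ \alpha/2\notin R}\Big(1-\frac{k_\alpha+2k_{2\alpha}}{\lam(\alpha^\vee)}\Big).
\]
For invariant functions the factor $\omega$ may be omitted, and the formula then extends to $L^2(\fa,d\mu)^W$.

From here to the end of Section 3, $R$ is of type BC in the notation of \cite{Z}. The roots $2\ep_j$, $4\ep_j$, $2(\ep_i\pm\ep_j)$ have multiplicities $b$, $\iota/2$, $\tau=a/2$, and $\rho_j=\iota+b+(r-j)a$. We put
\[
x_j=\tanh t_j,\qquad y=\lam/2,\qquad\varpi(x)=\prod_j(1+x_j),
\]
\[
A=\nu-\frac{\rho_1}2,\qquad B=\nu'-\frac{\rho_1}2,\qquad C=\frac{b+\iota}2,\qquad C'=\frac{b+1}2,
\]
where $\nu,\nu'$ are parameters. A sign $\pm$ inside a Gamma function stands for the product over both signs. By the duplication formula, $|c(\lam)|^{-2}$ is a constant multiple of
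\[
\Delta_0(y)=\prod_{i<j}\frac{\Gamma(\tau\pm y_i\pm y_j)}{\Gamma(\pm y_i\pm y_j)}
\prod_j\frac{\Gamma(C\pm y_j)\Gamma(C'\pm y_j)}{\Gamma(\pm2y_j)} .
\]
In the variables $x\in(-1,1)^r$, the measure $f_{-2\nu}f_{-2\nu'}\,d\mu$ is a constant multiple of $w(x)\,dx$, where
\begin{equation}\label{w}
w(x)=\prod_{i<j}|x_i^2-x_j^2|^a\prod_j|x_j|^{2b+\iota}(1-x_j^2)^{A+B-1}.
\end{equation}
Taking $\nu'=\bar\nu$ shows that $f_{-2\nu}\in L^2$ if and only if $\operatorname{Re}A>0$.

\begin{proposition}\label{weight}
Let $\operatorname{Re}A>0$. Then $f_{-2\nu}\C[x]\subset\mathcal C(\fa)$, and
\begin{align*}
\wt{f_{-2\nu}}(\lam)&=\kappa_0\prod_{j=1}^r\frac{\Gamma(A\pm y_j)}{\Gamma(A+C+\tau(r-j))\,\Gamma(A+C'+\tau(r-j))},\\
\wt{\varpi f_{-2\nu}}(\lam)&=\wt{f_{-2\nu}}(\lam)\prod_{j=1}^r\frac{A-y_j}{A+C+\tau(r-j)},
\end{align*}
where $\kappa_0>0$ does not depend on $\nu$ or $\lam$.
\end{proposition}

\begin{proof}
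The inclusion follows from $\rho(t^+)\le\rho_1\sum|t_j|$. For $\nu>\rho_1$ the first formula is \cite[Lemma 3.1 and Theorem 3.2]{Z}. Both sides are holomorphic in $\operatorname{Re}A>0$ by the bound on $G_\lam$, so it persists there. (This continuation is mentioned for $r=1$ in \cite{PZ}.) The second formula is the transform of the identity \cite[Lemma 2.2]{Z}
\[
\prod_j(D_j-2\nu+\rho_1)f_{-2\nu}=\prod_j(-2\nu+a(j-1))\;\varpi f_{-2\nu}.\qedhere
\]
\end{proof}

\section{Cherednik operators on the function $f_{-2\nu}$}

This section is algebraic, and $a,b,\iota\ge0$ are allowed. As in \cite{G} we index monomials by $\Z^r$. Put $n(m)=2m$ for $m\ge0$ and $n(m)=-2m-1$ for $m<0$, and apply $n$ to each coordinate. The monomial $x^{n(\eta)}$ has degree $|n(\eta)|$.

The group $W\ltimes\Z^r$ is generated by the reflections in the hyperplanes $2v_j\in\Z$ and $v_i\pm v_j\in\Z$. We take the alcove
\[
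\Sigma=\{-\tfrac12<v_1<\dots<v_r<0\}.
\]
The simple reflections are $s_0:v_1\mapsto-1-v_1$, the transpositions $s_1,\dots,s_{r-1}$, and $s_r:v_r\mapsto-v_r$. The Bruhat order $\prec$ on $\Z^r$ is generated by the relations $s\eta\prec\eta$, where $s$ is a reflection whose mirror separates $\eta$ from $\Sigma$.

We recall its standard properties \cite{BB,M}. A partition is the largest element of its $W$-orbit, and on partitions $\prec$ implies dominance. Every $\theta\ne0$ equals $s\eta$ with $s$ simple and $\eta\prec\theta$. For such $s$ and $\eta$,
\begin{equation}\label{lift}
\zeta\prec\eta\ \Longrightarrow\ s\zeta\prec s\eta .
\end{equation}

Two lattice points that differ by a multiple of $\ep_j$ or of $\ep_i\pm\ep_j$ are exchanged by a reflection. Hence:
\begin{itemize}
\item[($*$)] if one of two such points is strictly closer than the other to some point of $\overline\Sigma$, it is the smaller one.
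\end{itemize}
We shall use this with the origin and with $v^0=-(\frac14,\dots,\frac14)$. Note that $X=\eta-v^0$ satisfies $2|X_j|=n(\eta_j)+\frac12$. A relation $s\eta\prec\eta$ does not increase $|X|$, and it changes only one $X_j$, or only one of $X_i\pm X_j$ for some pair $i,j$. Since $|X_i|+|X_j|=\max|X_i\pm X_j|$, we see that $\zeta\prec\eta$ implies $|n(\zeta)|\le|n(\eta)|$.

By \emph{lower terms}, relative to $\eta$, we mean a combination of monomials whose indices $\zeta$ satisfy $\zeta\prec\eta$ or $|n(\zeta)|<|n(\eta)|$. A total order on $\Z^r$ is \emph{admissible} if it refines this partial order.

Let $m_1\ge\dots\ge m_r$ be the entries of $n(\eta)$ in decreasing order, and set
\[
d_\eta(\nu,\iota)=(-1)^{|n(\eta)|}\prod_{j=1}^r
\big(\nu-\tau(j-1)\big)_{\lceil m_j/2\rceil}
\big(\nu+\tfrac{1-\iota}2-\tau(j-1)\big)_{\lfloor m_j/2\rfloor}.
\]

\begin{theorem}\label{tri}
For every $\eta\in\Z^r$,
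\begin{align*}
(D/2)^{n(\eta)}f_{-2\nu}&=f_{-2\nu}\big(d_\eta(\nu,\iota)\,x^{n(\eta)}+\text{lower terms}\big),\\
(D/2)^{n(\eta)}(\varpi f_{-2\nu})&=\varpi f_{-2\nu}\big(d_\eta(\nu+\tfrac{1-\iota}2,-\iota)\,x^{n(\eta)}+\text{lower terms}\big).
\end{align*}
Both leading coefficients are nonzero if $\operatorname{Re}A>0$.
\end{theorem}

We need two lemmas. Write $s_{ij}$, $\sigma_{ij}$, $\sigma_j$ for the reflections in $\ep_i-\ep_j$, $\ep_i+\ep_j$, $\ep_j$. Put $\cD_j=f_{-2\nu}^{-1}D_jf_{-2\nu}$ and
\[
T_j(\nu,\iota)=-2\nu x_j-x_j^2\partial_{x_j}+\frac\iota2x_j(1-\sigma_j)
+\tau\sum_{i\ne j}x_ix_j\Big(\frac{1-s_{ij}}{x_i-x_j}+\frac{1-\sigma_{ij}}{x_i+x_j}\Big).
\]

\begin{lemma}\label{top}
The operators $\cD_j$ and $\varpi^{-1}\cD_j\varpi$ preserve $\C[x]$ and raise the degree by at most one. Their parts of degree one are $T_j(\nu,\iota)$ and $T_j(\nu+\frac{1-\iota}2,-\iota)$ respectively.
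\end{lemma}

\begin{proof}
Substituting $e^{-2t_j}=(1-x_j)/(1+x_j)$ gives, as in \cite[Section 4]{Z},
\begin{align*}
\cD_j={}&-2\nu x_j-\rho_j+(1-x_j^2)\partial_{x_j}
+\frac{(1+x_j)(\iota+2b+\iota x_j)}{2x_j}(1-\sigma_j)\\
&-\tau\sum_{i<j}\frac{(1+x_i)(1-x_j)}{x_i-x_j}(1-s_{ij})
+\tau\sum_{i>j}\frac{(1+x_j)(1-x_i)}{x_j-x_i}(1-s_{ij})\\
&+\tau\sum_{i\ne j}\frac{(1+x_i)(1+x_j)}{x_i+x_j}(1-\sigma_{ij}).
\end{align*}
This proves the assertions on $\cD_j$.

Each term preserves the ideal $\varpi\,\C[x]$. Indeed, $s_{ij}$ fixes $\varpi$, and a term that differentiates in $x_l$ or changes the sign of $x_l$ carries the factor $1+x_l$. The part of degree one of $\varpi^{-1}\cD_j\varpi$ is the conjugate of $T_j(\nu,\iota)$ by $x_1\cdots x_r$. This conjugation fixes $s_{ij}$ and $\sigma_{ij}$, changes the sign of $\sigma_j$, and adds $x_j$ to $x_j^2\partial_{x_j}$. The result is $T_j(\nu+\frac{1-\iota}2,-\iota)$.
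\end{proof}

\begin{lemma}\label{raise}
On monomials, $T_j=T_j(\nu,\iota)$ changes the parity of the $j$th exponent and of no other. Suppose that $j=1$, $\eta_1\ge0$ and $\theta=s_0\eta$, or that $j=r$, $\eta_r<0$ and $\theta=s_r\eta$. Write $n=n(\eta)$. Then $n(\theta)=n+\ep_j$, and
\[
T_jx^{n}=\big(-2\nu-n_j+\tfrac\iota2(1-(-1)^{n_j})+a\,\#\{i:n_i>n_j\}\big)\,x^{n(\theta)}
+\sum_{\zeta\prec\theta}c_\zeta x^{n(\zeta)}.
\]
\end{lemma}

\begin{proof}
The two operators in the $i$th summand of $T_j$ are conjugate under $\sigma_i$. Summing a geometric series, we find that this summand sends $x_j^{n_j}x_i^{n_i}$ to
\[
a\operatorname{sgn}(n_i-n_j)\sum_l x_j^{\,l}\,x_i^{\,n_i+n_j+1-l},
\]
where $\min(n_i,n_j)<l\le\max(n_i,n_j)$ and $l\equiv n_j+1\pmod2$. This proves the statement on parities. The value $l=n_j+1$ occurs exactly when $n_i>n_j$, which gives the leading coefficient.

Let $\zeta$ be the index of any other term. Since $n(\zeta)\equiv n(\theta)\pmod 2$, the difference $\zeta-\theta$ is a multiple of $\ep_i\pm\ep_j$. If $l$ lies strictly between $n_j+1$ and $n_i$, then $\zeta$ is closer to $v^0$ than $\theta$ is, and $\zeta\prec\theta$ by ($*$).

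The remaining case is $l=n_i>n_j+1$, where $\zeta=s_{ij}\theta$. If $\theta=s_0\eta$, then $n_i$ and $n_1+1$ are odd, so $\theta_1>\theta_i$. If $\theta=s_r\eta$, then $n_i$ and $n_r+1$ are even, so $\theta_i>\theta_r$. In both cases the mirror $v_i=v_j$ separates $\theta$ from $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}]
By Lemma \ref{top} it is enough to show, for each of the two families $T_j$, that
\[
(T/2)^{n(\eta)}1=d_\eta x^{n(\eta)}+\sum_{\zeta\prec\eta}c_\zeta x^{n(\zeta)}.
\]
The $T_j$ commute, being leading parts of commuting operators, and they are permuted by $S_r$. The identity is trivial for $\eta=0$. We pass from $\eta$ to $\theta=s\eta\succ\eta$, with $s$ simple.

If $s$ is a transposition, apply $s$ to the identity and use \eqref{lift}. If $s=s_0$ or $s=s_r$, apply $T_1/2$ or $T_r/2$ respectively. Every $\zeta$ that occurs has $n(\zeta)\equiv n(\eta)\pmod2$, so Lemma \ref{raise} applies to it and produces indices $\preceq s\zeta$. For $\zeta\ne\eta$ these are $\prec\theta$ by \eqref{lift}. The diagram of $n(\theta)$ is that of $n(\eta)$ with one more box, in column $n_j+1$ and row $1+\#\{i:n_i>n_j\}$. Half the leading coefficient in Lemma \ref{raise} is the factor that this box contributes to $d_\theta$.

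Finally, $\nu-\tau(r-1)=A+C$ and $\nu+\frac{1-\iota}2-\tau(r-1)=A+C'$. So no factor vanishes when $\operatorname{Re}A>0$.
\end{proof}

\section{Jacobi type functions and Wilson polynomials}

Let $a,b,\iota>0$. Let $A$ and $B$ have positive real parts and be either both real or complex conjugate. Then the weight \eqref{w} is nonnegative and integrable. Under $x_j=\sin s_j$, $z_j=e^{2is_j}$, the measure $w\,dx$ becomes a multiple of the Heckman--Opdam measure on the torus with multiplicities
\[
2k_2=2(A+B)-1,\qquad 2(k_1+k_2)=2b+\iota,\qquad 2k_3=a .
\]
For a partition $\eta$, let $P_\eta=m_\eta(x_1^2,\dots,x_r^2)+\cdots$ be the symmetric Jacobi polynomial, where $m_\eta$ is the monomial symmetric function. The $P_\eta$ are triangular for dominance and pairwise orthogonal for $w$; see \cite{HS} and \cite[Section 5]{Z}.

For $\eta\in\Z^r$, let $E_\eta=z^\eta+\cdots$ be obtained by Gram--Schmidt orthogonalization on the torus, in an admissible order. Its coefficients are real. We claim that
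\begin{equation}\label{E}
E_\eta=z^\eta+\sum_{\zeta\prec\eta}c_\zeta z^\zeta .
\end{equation}
Suppose first that $k_1,k_2\ge0$. Opdam's nonsymmetric Jacobi polynomials \cite{O1} for the positive system $-R_+$ are pairwise orthogonal joint eigenfunctions of the Cherednik operators, with distinct eigenvalues. Applied to $z^\eta$, these operators produce the exponent $\eta$, interior points of the strings from $\eta$ to $s_\alpha\eta$, and the points $s_\alpha\eta$ with $\alpha\in R_+$ and $(\eta,\alpha)>0$. The interior points are $\prec\eta$ by ($*$), and the end points are $\prec\eta$ by definition. So Opdam's polynomials have the form \eqref{E}, and therefore equal the $E_\eta$. The Gram--Schmidt coefficients are real analytic in $(2b+\iota,A+B)\in(0,\infty)^2$, and \eqref{E} follows in general.

We now move these polynomials to the cube. In one variable $x^2=(2-z-z^{-1})/4$, and we define a linear map $\Theta:\C[z^{\pm1}]\to\C[x]$ by
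\[
\Theta\Big(p_0(x^2)+\frac{z-z^{-1}}4\,p_1(x^2)\Big)=p_0(x^2)-x(1+x)\,p_1(x^2).
\]
In $r$ variables we take the tensor power of this map. Let $J_\eta$ be the multiple of $\Theta E_\eta$ in which $x^{n(\eta)}$ has coefficient one. For $r=1$ these are little $-1$ Jacobi polynomials, whose relation to the circle appears in \cite{DVZ}.

\begin{lemma}\label{J}
We have $J_\eta=x^{n(\eta)}+\text{lower terms}$. The $J_\eta$ are pairwise orthogonal on $[-1,1]^r$ for the weight $\varpi(-x)w(x)$.
\end{lemma}

\begin{proof}
In one variable $\Theta z^{-1}=1+2x$, $\Theta z=1-2x-4x^2$, and
\[
\Theta z^{m+1}+\Theta z^{m-1}=(2-4x^2)\,\Theta z^m .
\]
So $\Theta z^m$ has degree $n(m)$, and the first claim follows from \eqref{E}.

Again in one variable, the part of $(1-x)\,\Theta p\,\Theta q$ that is even in $x$ equals $p_0q_0+x^2(1-x^2)p_1q_1$. This is also the part of $p(z)q(z^{-1})$ that is invariant under $z\mapsto z^{-1}$. Apply this in each variable to a pair of monomials. Since $w$ is even in each variable, $\Theta$ carries the form on the torus to the form with weight $\varpi(-x)w(x)$.
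\end{proof}

The symmetric and nonsymmetric Wilson weights on $(i\mathbb R)^r$ are
\begin{align*}
\Delta^+(y)&=\Delta_0(y)\prod_j\Gamma(A\pm y_j)\Gamma(B\pm y_j),\\
\Delta(y)&=\Delta^+(y)\prod_{i<j}\Big(1-\frac\tau{y_i-y_j}\Big)\Big(1-\frac\tau{y_i+y_j}\Big)
\prod_j\frac{(B-y_j)(C-y_j)}{-2y_j}.
\end{align*}
Their five parameters are $A,B,C,C',\tau$. The Wilson polynomials $\sW^+_\eta=m_\eta(y_1^2,\dots,y_r^2)+\cdots$ of \cite{vD} are triangular for dominance and pairwise orthogonal for $\Delta^+$. By the \emph{nonsymmetric Wilson polynomials} we mean polynomials $\sW_\eta=y^{n(\eta)}+\text{lower terms}$, $\eta\in\Z^r$, that are pairwise orthogonal for the bilinear form
\[
[p,q]=\int_{(i\mathbb R)^r}p(y)q(y)\Delta(y)\,dy .
\]
Their existence and uniqueness are proved below. Remark \ref{gro} identifies them with the polynomials of \cite{G}.

\begin{theorem}\label{main}
Let $\nu$ and $\nu'$ be both real or complex conjugate, with real parts greater than $\rho_1/2$. Put $d_\eta=d_\eta(\nu,\iota)$, and evaluate $J_\eta$ and $P_\eta$ at $x_j=\tanh t_j$. Then
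\begin{align}
\wt{f_{-2\nu}J_\eta}(\lam)&=d_\eta^{-1}\,\wt{f_{-2\nu}}(\lam)\,\sW_\eta(\lam/2)
&&\text{for }\eta\in\Z^r,\label{ns}\\
\wt{f_{-2\nu}P_\eta}(\lam)&=d_\eta^{-1}\,\wt{f_{-2\nu}}(\lam)\,\sW^+_\eta(\lam/2)
&&\text{for partitions }\eta.\label{sy}
\end{align}
\end{theorem}

\begin{proof}
Define $U,U':\C[y]\to\C[x]$ by
\[
p(D/2)f_{-2\nu}=f_{-2\nu}\,Up,\qquad q(D/2)(\varpi f_{-2\nu'})=\varpi f_{-2\nu'}\,U'q .
\]
By Theorem \ref{tri} both maps are triangular and invertible. Insert these two functions in \eqref{pars}. By Proposition \ref{weight}, the product $\wt{f_{-2\nu}}\,\wt{\varpi f_{-2\nu'}}\,\omega\,|c|^{-2}$ is a nonzero constant multiple of $\Delta$. Hence, with a constant $\kappa_1\ne0$,
\[
[p,q]=\kappa_1\int_{[-1,1]^r}(Up)(x)\,(U'q)(-x)\,\varpi(-x)w(x)\,dx .
\]

Let $p_\eta=d_\eta U^{-1}J_\eta$, and let $q_\eta$ be the monic multiple of $U'^{-1}(J_\eta(-x))$. Both have the form $y^{n(\eta)}+\text{lower terms}$. By Lemma \ref{J}, $[p_\eta,q_\zeta]$ vanishes exactly when $\eta\ne\zeta$.

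Fix an admissible order $<$. The families $(p_\zeta)_{\zeta<\eta}$ and $(q_\zeta)_{\zeta<\eta}$ are bases of the finite dimensional space spanned by the $y^{n(\zeta)}$, $\zeta<\eta$. The form is therefore nondegenerate on this space, and exactly one polynomial is congruent to $y^{n(\eta)}$ modulo this space and orthogonal to it. As the form is symmetric, both $p_\eta$ and $q_\eta$ have this property. So $\sW_\eta$ exists, is unique, and equals $p_\eta=q_\eta$. We have proved the Rodrigues formula
\begin{equation}\label{rod}
\sW_\eta(D/2)f_{-2\nu}=d_\eta\,f_{-2\nu}J_\eta ,
\end{equation}
whose transform is \eqref{ns}.

For \eqref{sy}, note that $U$ preserves invariants. By Theorem \ref{tri} it sends $m_\eta(y^2)$ to $d_\eta m_\eta(x^2)$ plus terms that are lower in degree or in dominance. Let $U''$ be the map $U$ for the parameter $\nu'$. The invariant form of \eqref{pars} gives, for invariant $p$ and $q$,
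\[
\int pq\,\Delta^+dy=\kappa_2\int (Up)(U''q)\,w\,dx,\qquad \kappa_2\ne0 .
\]
Order the partitions totally, first by degree and then by a refinement of dominance. Then $d_\eta U^{-1}P_\eta$ is monic and is orthogonal, for the positive weight $\Delta^+$, to all preceding $m_\zeta(y^2)$. So it equals $\sW_\eta^+$.
\end{proof}

Zhang's theorem is the case $\nu=\nu'>\rho_1$ of \eqref{sy}. The first case of \eqref{ns} that is not symmetric is $r=1$, $\eta=-1$. There $d_{-1}=-\nu$ and
\[
J_{-1}=x+\frac{C+C'}{A+B+C+C'},\qquad \sW_{-1}=y+\frac{BC-AC'}{A+B+C+C'} .
\]
After division by $f_{-2\nu}$, formula \eqref{rod} and its symmetric version are rational in the five parameters. They therefore hold for generic complex values of all of them.

\begin{remark}\label{gro}
Groenevelt's polynomials \cite{G} are orthogonal for $\Delta$. They are the monic eigenfunctions of commuting operators $Y_i$ with simple joint spectrum, which are triangular for the usual order on $\Z^r$, a refinement of $\prec$. In his notation $Y_i=\Xi_{i,n}+\Xi_{0,i}+t\sum_{j>i}T_{i,j}$. The parts of $\Xi_{i,n}$ and $\Xi_{0,i}$ that raise the degree are $\pm\frac12y_i(\sigma_i-1)$, and they cancel. So the $Y_i$, and with them their eigenfunctions, are triangular for an admissible order. By the uniqueness just proved, these eigenfunctions are the $\sW_\eta$.
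\end{remark}

\section{Canonical functions on general root systems}

Now let $R$ be any irreducible root system with multiplicities $k_\alpha>0$.

\begin{definition}\label{can}
A \emph{canonical system} consists of $W$-invariant, real analytic, complex valued functions $f\ne0$ and $u_1,\dots,u_r$ on $\fa$, with $du_1\wedge\dots\wedge du_r\not\equiv0$, such that $\cA=\C[u_1,\dots,u_r]$ has the following properties.
\begin{itemize}
\item[(C1)] $f\cA\subset L^2(\fa,d\mu)$, and the spherical transform maps $f\cA$ onto $\wt f\,\cS^W$.
\item[(C2)] If we write $\wt{fg}=\wt f\,g^\sharp$, then $\deg(g_1g_2)^\sharp=\deg g_1^\sharp+\deg g_2^\sharp$.
\end{itemize}
\end{definition}

The transform is injective and $\wt f\ne0$ on a set of positive measure. So $g\mapsto g^\sharp$ is a well defined linear bijection from $\cA$ to $\cS^W$. Condition (C2) holds, for example, if $\deg g^\sharp$ is the degree of $g$ for some choice of weights of the $u_i$. In type BC the two conditions follow from \cite[Proposition 4.4]{Z}. For any canonical system, the Plancherel formula shows that $g\mapsto g^\sharp$ takes orthogonal polynomials for $|f|^2d\mu$ to orthogonal polynomials for $|\wt f|^2|c|^{-2}d\lam$.

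\begin{theorem}\label{class}
A canonical system exists if and only if $R$ is of type A, B, C, D or BC, or $k_\alpha=1$ for all $\alpha$.
\end{theorem}

\begin{proof}[Proof of existence]
It suffices to find $f$ and an equivariant analytic map $x:\fa\to\fa^*$ with nonzero Jacobian, such that $f\C[x]\subset\mathcal C(\fa)$ and $f^{-1}p(D)f$ is a polynomial in $x$ of the same degree as $p$, for every $p\in\cS^W$. Counting dimensions, these polynomials then fill $\C[x]^W$, and we take for $u_i$ the basic invariants of $x$.

\emph{Types B, C, D, BC.} The Cherednik operators are those of Section 2, with $b$ or $\iota$ or both possibly zero. Take $f=f_{-2\nu}$ with $\nu>\rho_1/2$ and apply Theorem \ref{tri}.

\emph{Type A.} Let $\fa=\{t\in\mathbb R^{r+1}:\sum t_j=0\}$, with roots $t_i-t_j$. For large $\nu$ put
\[
f=\Big(\sum_ie^{t_i}\Big)^{-\nu},\qquad x_j=\frac{e^{t_j}}{\sum_ie^{t_i}},\qquad x(\xi)=\sum_j\xi_jx_j\quad(\xi\in\fa).
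\]
Then $\partial_\xi f=-\nu x(\xi)f$, $\partial_\xi x_j=x_j(\xi_j-x(\xi))$, and $(1-e^{t_j-t_i})^{-1}=x_i/(x_i-x_j)$. So $f^{-1}D_\xi f$ sends a polynomial $P$ of degree $n$ to $-(\nu+n)x(\xi)P$ plus a polynomial of degree at most $n$. For $p$ homogeneous of degree $n$, the leading part of $f^{-1}p(D)f$ is therefore $(-1)^n(\nu)_n\,p(x)$.

\emph{$R$ reduced and $k\equiv1$.} On invariant functions $p(D)=\mathsf d^{-1}p(\partial)\,\mathsf d$, where $\mathsf d=\prod_{\alpha>0}\sinh(\alpha/2)$. Take $x=t$ and the heat kernel $f=\mathsf d^{-1}e^{-|t|^2}\prod_{\alpha>0}\alpha(t)$. A skew polynomial is divisible by $\prod_{\alpha>0}\alpha$. So for homogeneous $p\in\cS^W$ the function $f^{-1}p(D)f$ is a polynomial, with leading part $p(-2t)$.
\end{proof}

\section{The exceptional root systems}

The smallest nonzero $W$-orbits for $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ have $6$, $24$, $27$, $56$, $240$ elements, in each case more than $2r$. So the next proposition completes the proof of Theorem \ref{class}.

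\begin{proposition}\label{orbit}
Let $R$ be reduced and irreducible, with $k>0$ and $k\not\equiv1$. If a canonical system exists, then $W$ has an orbit in $\fa\setminus\{0\}$ with at most $2r$ elements.
\end{proposition}

The plan is to recover, from an arbitrary canonical system, the analogues of the coordinates $x_j=\tanh t_j$ and of the polynomial $h=\prod(1-x_j^2)$, and then to count the factors of $h$. We use the following lemma, whose proof is given afterwards. Let $Q$ be the root lattice.

\begin{lemma}\label{noexp}
Let $f$ be a smooth invariant function with $p(D)f\ne0$ for all nonzero $p\in\cS^W$. Let $\chi$ be an invariant linear combination of the $e^\beta$, $\beta\in Q$. If multiplication by $\chi$ preserves $\{p(D)f:p\in\cS^W\}$, then $\chi$ is constant.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{orbit}]
Pair $fg$ with an invariant test function and use \eqref{pars} and the symmetry of the $D_\xi$. This gives $fg=g^\sharp(D)f$ for all $g\in\cA$. Put $\cA_n=\{g:\deg g^\sharp\le n\}$. Then $\cA_m\cA_n\subset\cA_{m+n}$, and for $p\in\cS^W$ the operator $\cD_p=f^{-1}p(D)f$ maps $\cA_m$ to $\cA_{m+\deg p}$.

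\smallskip
\emph{Step 1: a Galois extension.}
Let $g\in\cA_m$, and let $p\in\cS^W$ be homogeneous of degree $n$. The $n$-fold commutator of $\cD_p$ with $g$ is multiplication by $n!\,p(dg)$. Applying it to $1$ gives
\begin{equation}\label{symb}
p(dg)\in\cA_{n(m+1)}.
\end{equation}
Thus $\partial_\xi g$ is a root of the monic polynomial
\begin{equation}\label{int}
\prod_{w\in W}(X-\partial_{w\xi}g)=\sum_ng_nX^{|W|-n},\qquad g_n\in\cA_{n(m+1)}.
\end{equation}

Let $K$ be the field generated by the $u_i$ and the $\partial_\xi u_i$, inside the field of quotients of real analytic functions on $\fa$. It is finite over $\C(u)$, hence stable under the $\partial_\xi$. Since the Jacobian of $u$ is nonzero, the $u_i$ are algebraically independent, $W$ acts faithfully on $K$, and the $\partial_\xi$ span the $\C$-derivations of $K$.

Let $\sigma$ be a $\C(u)$-embedding of $K$ into an algebraic closure. Invariants separate $W$-orbits, so \eqref{symb} shows that each linear combination $g=\sum c_iu_i$ satisfies $\sigma(dg)=w\,dg$ for some $w\in W$. As $\C^r$ is not a finite union of proper subspaces, one $w$ serves for all $g$. There are therefore at most $|W|$ embeddings, and $K/\C(u)$ is Galois with group $W$.

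\smallskip
\emph{Step 2: $K$ contains exponentials.}
Take $p=(\lam,\lam)$, and let $L$ be the Euclidean Laplacian. By \cite[Part I, Section 2.1]{HS}, on invariant functions in a Weyl chamber,
\[
\delta^{1/2}p(D)\,\delta^{-1/2}=L-V,\qquad
V=\sum_{\alpha>0}\frac{k_\alpha(k_\alpha-1)(\alpha,\alpha)}{4\sinh^2(\alpha/2)} .
\]
With $\psi=\log(f\delta^{1/2})$ this gives
\[
\cD_pu_i=Lu_i+2(d\psi,du_i)+u_i\,\cD_p1,\qquad \cD_p1=L\psi+(d\psi,d\psi)-V .
\]
The first equations show that $\partial_\xi\psi\in K$. The second then shows that $V$, and hence all its derivatives, lie in $K$.

Suppose that the differentials of $V$ and of all its derivatives annihilate a vector $\xi$ at some regular point. Then $\partial_\xi V\equiv0$ by analyticity. Looking at the poles, $\alpha(\xi)=0$ whenever $k_\alpha\ne1$. These roots span $\fa^*$, so $\xi=0$. Hence $r$ of these functions are algebraically independent. They lie in the field generated by the $e^\alpha$, which has transcendence degree $r$. So each $e^\alpha$ is algebraic over $K$.

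Let $X^N+\dots+c_0$ be its minimal polynomial. Differentiating the corresponding relation and using minimality gives $\partial_\xi c_0=N\alpha(\xi)c_0$. So $c_0$ is a nonzero constant multiple of $e^{N\alpha}$. Consequently $e^\beta\in K$ for all $\beta$ in a lattice $\Lambda=N'Q$.

For a discrete valuation $v$ of $K$ over $\C$, define $\gamma_v\in\fa$ by
\[
v(e^\beta)=\beta(\gamma_v),\qquad\beta\in\Lambda .
\]

\smallskip
\emph{Step 3: the function $h$.}
Fix $0\ne\beta\in\Lambda$ and put $\chi_j=\sum_{w}e^{jw\beta}$. By Step 1, $\chi_j\in\C(u)$. By Lemma \ref{noexp}, $\chi_1\notin\cA$. Let $h\in\cA$ be an irreducible factor of the denominator of $\chi_1$, and let $v$ be any valuation of $K$ lying over $h$. Since $v(\chi_1)<0$, the number $m=\min_wv(e^{w\beta})$ is negative. In particular
\begin{equation}\label{gam}
\gamma_v\ne0\quad\text{for every $v$ lying over $h$.}
\end{equation}

In characteristic zero, the power sums of finitely many nonzero elements cannot all vanish. Applying this in the residue field, we find $j\ge1$ with $v(\chi_j)=jm$. Clearly $v(\partial_\xi\chi_j)\ge jm$. Write $\chi_j=h^{-l}g_1/g_2$, with $l>0$ and $g_1,g_2\in\cA$ prime to $h$. Then
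\[
l\,\frac{\partial_\xi h}h=\frac{\partial_\xi g_1}{g_1}-\frac{\partial_\xi g_2}{g_2}-\frac{\partial_\xi\chi_j}{\chi_j}.
\]
The right side has nonnegative valuation, because the $\partial_\xi g_i$ are integral over $\cA$ by \eqref{int}.

Put $x=dh/h$, with components $x(\xi)=\partial_\xi h/h\in K$. Let $p\in\cS^W$ be homogeneous of degree $n$. Then $p(x)=h^{-n}p(dh)$ has no pole along $h$, so it belongs to $\cA$. By \eqref{symb} and (C2),
\begin{equation}\label{px}
p(x)\in\cA_n .
\end{equation}

\smallskip
\emph{Step 4: the components of $x$ are algebraically independent.}
Suppose not. Then some $e^\beta$, $\beta\in\Lambda$, is transcendental over $\C(x)$. Choose a subfield $E\supset\C(x)$ of $K$ such that $e^\beta$ is transcendental over $E$ and $K$ is finite over $E(e^\beta)$. Then $K$ is a function field in one variable over $E$. Let $v$ be a place of $K/E$ at which $e^\beta$ vanishes, so that $\gamma_v\ne0$.

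Let $(\beta_i)$ be a basis of $\Lambda$ and $(\xi_i)$ the dual basis of $\fa$. We have the identity of K\"ahler differentials
\[
\frac{dh}h=\sum_ix(\xi_i)\,\frac{de^{\beta_i}}{e^{\beta_i}} .
\]
It holds over $\C$, since the two sides agree on every $\partial_\xi$, and hence it holds over $E$. The coefficients $x(\xi_i)$ lie in $E$, so taking residues at $v$ gives $x(\gamma_v)=v(h)$.

Thus the $W$-stable subspace $\{\xi: x(\xi)\text{ is constant}\}$ is nonzero. By irreducibility it is $\fa$. Then $x$ is constant and fixed by $W$, so $x=0$ and $h$ is constant. This is a contradiction.

\smallskip
\emph{Step 5: counting the factors of $h$.}
By Step 4 and \eqref{px}, the map $p\mapsto p(x)$ embeds the invariants of degree at most $n$ into $\cA_n$. The two spaces have the same dimension. So $\cA=\C[x]^W$, and $\cA_n$ is its part of degree at most $n$ in $x$. Since $W$ acts faithfully on $\C(x)$, Step 1 gives $K=\C(x)$.

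We may now take $u_i=p_i(x)$, where the $p_i$ are basic invariants of degrees $d_i$. By \eqref{int}, $\partial_\xi u_i$ is a polynomial in $x$ of degree at most $d_i+1$. So the Jacobian $\mathcal J=\det(\partial_{\xi_j}u_i)$ is a nonzero polynomial in $x$ of degree at most $\sum(d_i+1)$. It is skew, hence divisible by $\pi=\prod_{\alpha>0}x(\alpha^\vee)$, which has degree $\sum(d_i-1)$. Therefore
\[
\deg(\mathcal J/\pi)\le2r .
\]

Cramer's rule, applied to $\sum_i(\partial h/\partial u_i)\,\partial_\xi u_i=h\,x(\xi)$, shows that $h$ divides $\mathcal J\,\partial h/\partial u_i$ in $\C[x]$. The prime factors of $h$ in $\C[x]$ define the valuations of $K$ over $h$. None of them divides a nonzero $\partial h/\partial u_i$, since that element is prime to $h$ in $\cA$. So $h$ divides $\mathcal J$.

If $x(\alpha^\vee)$ divides the invariant $h$, then so does its square, whereas $\pi$ has no repeated factor. Hence every prime factor of $h$ divides $\mathcal J/\pi$, and there are at most $2r$ valuations $v$ over $h$. They are permuted by $W$, and $v\mapsto\gamma_v$ is equivariant. By \eqref{gam}, the $\gamma_v$ provide the required orbit.
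\end{proof}

\begin{proof}[Proof of Lemma \ref{noexp}]
Let the affine Weyl group $W\ltimes Q$ act on $C^\infty(\fa)$, with $\beta\in Q$ acting as multiplication by $e^\beta$. It also acts on $\fa^*$ by affine maps, and we write $p^w=p\circ w^{-1}$. Let $s_0,\dots,s_r$ now denote its simple reflections, $\ell_i$ the simple affine coroots, and $k_i$ their multiplicities. Cherednik's intertwiners $\Phi_i=\ell_i(D)s_i+k_i$ satisfy the braid relations and
\[
\Phi_i\,p(D)=p^{s_i}(D)\,\Phi_i,\qquad \Phi_i^2=k_i^2-\ell_i(D)^2;
\]
see \cite[Sections 3 and 4.1]{O2}.

Consider the vector space $\mathcal M=\C(\lam)\otimes_{\cS}C^\infty(\fa)$, where $p\in\cS$ acts by $p(D)$. The image of $f$ in $\mathcal M$ is nonzero, because every nonzero polynomial divides a nonzero invariant one. The operators $I_i=(\ell_i+k_i)^{-1}\Phi_i$ are involutions of $\mathcal M$ and satisfy the braid relations. So they define an action $w\mapsto I_w$ of $W\ltimes Q$, with $I_wp=p^wI_w$. If $g$ and $w$ are an invariant function and an element of $W$, then $I_wg=g$.

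For any smooth $g$ we have, in $\mathcal M$,
\[
s_ig=\frac{\ell_i+k_i}{\ell_i}\,I_ig-\frac{k_i}{\ell_i}\,g .
\]
Both coefficients are rational functions of degree at most zero. Write each $e^\beta$ as a word in the $s_i$. We obtain finitely many $b_\beta\in\C(\lam)$, all of degree at most zero, such that
\[
\chi g=\sum_{\beta\in Q}b_\beta I_\beta g\qquad\text{for all invariant }g .
\]
Take $g=p(D)f$ with $p=(\lam,\lam)^j$. The hypothesis gives
\[
\sum_\beta b_\beta\,(\lam-\beta,\lam-\beta)^j\,I_\beta f\in\C(\lam)f,\qquad j=0,1,2,\dots
\]
By the Vandermonde determinant, $I_\beta f\in\C(\lam)f$ whenever $b_\beta\ne0$.

The $\beta$ for which $I_\beta f=c_\beta f$ with $c_\beta\in\C(\lam)^\times$ form a $W$-stable subgroup of $Q$. On it
\[
c_{\beta+\beta'}(\lam)=c_\beta(\lam)\,c_{\beta'}(\lam-\beta),\qquad c_{w\beta}=c_\beta^w .
\]
So $\beta\mapsto\deg c_\beta$ is additive and $W$-invariant. It vanishes because $\sum_ww\beta=0$. Hence $\chi f=qf$ in $\mathcal M$, where $q=\sum b_\beta c_\beta$ has degree at most zero.

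By hypothesis $\chi f=p(D)f$ for some polynomial $p$. Then $p=q$, so $p$ is constant. Thus $\chi$ is constant on the open set where $f\ne0$, and therefore everywhere.
\end{proof}

\begin{remark}
Condition (C2) enters only through the degree bounds in \eqref{symb}, \eqref{int} and \eqref{px}. We do not know whether Theorem \ref{class} remains true under (C1) alone.
\end{remark}

\end{document}
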